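\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,xspace,amssymb,mathrsfs,theorem}
\usepackage[all]{xy}

\title{Weak reflections as weighted limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\ensuremath{\mathscr{A}}}\xspace}
\newcommand{\C}{{\ensuremath{\mathscr{C}}}\xspace}
\newcommand{\D}{{\ensuremath{\mathscr{D}}}\xspace}
\newcommand{\E}{{\ensuremath{\mathscr{E}}}\xspace}
\newcommand{\F}{{\ensuremath{\mathscr{F}}}\xspace}
\newcommand{\J}{{\ensuremath{\mathscr{J}}}\xspace}
\newcommand{\K}{{\ensuremath{\mathscr{K}}}\xspace}
\newcommand{\cS}{{\ensuremath{\mathscr{S}}}\xspace}
\newcommand{\T}{{\ensuremath{\mathscr{T}}}\xspace}
\newcommand{\V}{{\ensuremath{\mathscr{V}}}\xspace}
\newcommand{\Set}{\textnormal{\bf Set}\xspace}
\newcommand{\Cat}{\textnormal{\bf Cat}\xspace}
\newcommand{\op}{\ensuremath{^{\textnormal{op}}}}
\newcommand{\Ps}{\textnormal{Ps}}
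\newcommand{\Lan}{\textnormal{Lan}}
\newcommand{\colim}{\textnormal{colim}}
\newcommand{\Inj}{\textnormal{Inj}}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\pitchfork}
\newcommand{\two}{\ensuremath{\mathbf{2}}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\proof}{\noindent{\sc Proof:}\xspace}
\def\endproof{{\parfillskip=0pt\hfill$\Box$\vskip 10pt}}

\begin{document}

\maketitle

\begin{abstract}
Lack and Rosick\'y characterized small injectivity classes in a locally presentable enriched category, where ``surjection'' may mean isomorphism, pure epimorphism, or retract equivalence. We give a short proof of their theorem in all three cases. The weak reflection is a single weighted limit, formed in the same way each time, and its weak universal property is read off from the strict universal property of that limit. Comma categories, bi-initial objects and pure subobjects are not needed, and the unenriched theorem is not assumed.
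\end{abstract}

An object $X$ of a category is injective with respect to $f:B\to C$ if composition with $f$ is a surjection from the maps $C\to X$ to the maps $B\to X$. When the category is enriched over \V, composition with $f$ is a morphism of \V, and Lack and Rosick\'y \cite{LR} proposed asking that it lie in a chosen class \E. Reflections and colimits can be weakened in the same way.

Their main theorem says that, for a full subcategory \A of a locally presentable \V-category \K, three things come to the same: being a small injectivity class; being accessible, accessibly embedded, and closed under suitable limits; and being accessibly embedded and weakly reflective. They prove it in the following cases.
\begin{enumerate}[(a)]
\item \V is locally presentable and \E consists of the isomorphisms. All limits are suitable.
\item \V is locally finitely presentable as a closed category and \E consists of the pure epimorphisms. The suitable limits are products and finite powers.
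\item $\V=\Cat$ and \E consists of the retract equivalences. The suitable limits are the flexible ones.
\end{enumerate}

The hard part is to construct weak reflections, and in \cite{LR} each case has its own construction. Case (b) is reduced to the unenriched theorem \cite[Theorem~4.8]{AR}. For case (c) one builds a bi-initial object in the comma 2-category $K/\A$, and then uses a lemma which recognizes retract equivalences from the fibres of their powers. Accessibility of injectivity classes is obtained separately, from the theory of pure subobjects.

The closest later work is the adjoint functor theorem of Bourke, Lack, and Vok\v r\'inek \cite{BLV}, for categories enriched in a monoidal model category. It also supplies the weak reflections in cases (a) and (c). Its proof again finds a bi-initial object in a comma category, now as a limit weighted by a cofibrant replacement of the terminal weight. It then passes to bi-terminal objects in slices of \V, and changes base to $\V/I$ if the unit is not terminal. Lack and Tendas \cite{LT} recover the 2-categorical characterization within their theory of companions, using \cite[Theorem~6.2]{BLV} on the way.

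We take from \cite{BLV} the idea of replacing a weight by a better one, but we apply it to the functor $W=\K(K,-):\A\to\V$ itself. This gives $q:Q\to W$, with components in \E, for which the $Q$-weighted limit $L$ of the identity of \A exists. Then $q$ factorizes as
$$\xymatrix{Q\ar[r]^-{\pi} & \A(L,-)\ar[r]^-{p} & W,}$$
and the universal property of $L$ allows $\pi$ to be cancelled from equations and isomorphisms between endomorphisms of $\A(L,-)$. In each case, a few lines then show that the components of $p$ lie in \E, so that $L$ is the weak reflection of $K$. When $Q=W$ this is the classical argument for representability \cite[Section~4.8]{Kelly-book}, which is how case (a) is treated in \cite{LR}. We make essential use of accessibility, so we do not reprove the theorem of \cite{BLV}, which needs only a solution set. Nor do we address the question, raised in \cite{LR}, of the trivial fibrations in a general monoidal model category.

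Section~\ref{sect:V} fixes the setting and lists the standard results that we use. In Section~\ref{sect:results} we state the theorem, and deduce from it the descriptions of weakly locally presentable \V-categories. Section~\ref{sect:general} proves two of its implications by means of one lemma, and Section~\ref{sect:limit} constructs the weak reflections. A standard fact about the index of accessibility is proved in Section~\ref{sect:technical}.

\section{The base \V and the class \E}\label{sect:V}

Throughout, \V is a symmetric monoidal closed category with unit $I$, and $(\V,\E)$ is as in (a), (b), or (c). Notation follows \cite{Kelly-book}: a subscript $0$ marks an underlying ordinary category, $G\ct A$ is a power, $G\cdot A$ a copower, $\{Q,H\}$ a weighted limit, and $F*S$ a weighted colimit. Weights have small domain, and filtered colimits are conical. There is a regular cardinal $\lambda_0$ for which \V is locally $\lambda_0$-presentable as a closed category \cite[2.4]{KL}; in (b) and (c) we take $\lambda_0=\aleph_0$. As usual, all regular cardinals are taken to be at least $\lambda_0$.

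An object $A$ of a \V-category \A is {\em $\lambda$-presentable} if $\A(A,-):\A\to\V$ preserves $\lambda$-filtered colimits, and {\em presentable} if this holds for some $\lambda$. We call \A {\em $\lambda$-accessible} if it has $\lambda$-filtered colimits, and a small full subcategory \C of $\lambda$-presentable objects such that every object is a $\lambda$-filtered colimit of objects of \C; equivalently, \A is the free completion of \C under such colimits. An accessible \V-category is $\lambda$-accessible for arbitrarily large $\lambda$, by Lemma~\ref{lemma:raise}. A full subcategory is {\em accessibly embedded} if it is replete and closed under $\lambda$-filtered colimits for some $\lambda$.

Besides basic category theory, ordinary and enriched, we use the following results.
\begin{itemize}
\item {\em Local presentability} \cite{Kelly-amiens}. A locally presentable \V-category \K is complete and cocomplete, $\K_0$ is locally presentable, and every object of \K is presentable. If \T is small and has $\alpha$-small limits, the $\alpha$-continuous functors $\T\to\V$ form a locally presentable \V-category. Every locally presentable \K is equivalent to one of these for all large enough $\alpha$, with the $\alpha$-presentable objects corresponding to the representables.
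\item {\em The small object argument} \cite[Theorem~2.1.14]{Hovey}. Given a set of morphisms in a locally presentable ordinary category, each object $B$ has a map $B\to B^*$ such that $B^*$ is injective with respect to the set, and every object injective with respect to the set is injective with respect to $B\to B^*$.
\item {\em Flexible weights} \cite{BKP,BKPS}. For a small 2-category \C, let $\Ps(\C,\Cat)$ consist of 2-functors, pseudonatural transformations, and modifications. The inclusion $[\C,\Cat]\to\Ps(\C,\Cat)$ has a left 2-adjoint $W\mapsto W'$, and the counit $W'\to W$ is pointwise a retract equivalence. The weight $W$ is called {\em flexible} if the counit has a 2-natural section, and every $W'$ is flexible.
\end{itemize}

Recall that $e$ is a {\em pure epimorphism} if $\V_0(G,e)$ is surjective for each finitely presentable $G$, and that a {\em retract equivalence} is an equivalence of categories which is surjective on objects. A natural transformation between \V-valued functors will be said to be {\em in \E} when all its components are. A weight $Q$, or a limit weighted by it, is {\em \E-stable} if $\{Q,e\}\in\E$ whenever $e$ is in \E.

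We write $\Phi$ for the class of all weights in case (a); for the coproducts of weights $G\cdot\C(C,-)$ with $G$ finitely presentable in case (b); and for the flexible weights in case (c). Thus in case (b) the $\Phi$-limits are the products of finite powers.

\begin{proposition}\label{prop:E}
In each of the three cases:
\begin{enumerate}[$(1)$]
\item \E is defined by the right lifting property with respect to a set \J of maps between $\lambda_0$-presentable objects, and so is closed in $\V^\two$ under retracts and $\lambda$-filtered colimits;
\item $\V_0(I,-)$ sends maps in \E to surjections;
\item the weights in $\Phi$ are \E-stable;
\item for every weight $W:\C\to\V$ there is a map $Q\to W$ in \E with $Q\in\Phi$.
\end{enumerate}
\end{proposition}

\proof
Part (2) is clear in all cases.

In case (a), let \J consist of the maps $0\to G$ and $G+G\to G$ with $G$ a $\lambda_0$-presentable object. Parts (3) and (4) are trivial.

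In case (b), let \J consist of the maps $0\to G$ with $G$ finitely presentable. For (3), note that $\V_0(G,\prod_i G_i\ct e_i)\cong\prod_i\V_0(G\ot G_i,e_i)$, and that each $G\ot G_i$ is finitely presentable. For (4), take one summand $G\cdot\C(C,-)$ for each map $G\to WC$, where $G$ runs through representatives of the finitely presentable objects.

In case (c), let \J consist of $0\to1$, the inclusion $1+1\to\two$, and the functor which identifies the arrows of the free parallel pair. These detect surjectivity on objects, fullness, and faithfulness. For (4), take $Q=W'$. For (3), if $e$ is in \E then any choice of sections of its components is a pseudonatural $t$ with $et=1$ and $te\cong1$; the required 2-cells are the unique ones which $e$ sends to identities. Thus $\Ps(\C,\Cat)(Q,e)\cong\{Q',e\}$ is in \E, and if $Q$ is flexible then $\{Q,e\}$ is a retract of it.
\endproof

\section{The theorems}\label{sect:results}

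The definitions are those of \cite{LR}. For a set \F of morphisms in \K, the {\em small-\E-injectivity class} $\Inj_\E(\F)$ consists of the objects $X$ with $\K(f,X)\in\E$ for all $f\in\F$. We write $\Inj_0(\F)$ for the objects injective with respect to \F in $\K_0$, in the ordinary sense. By Proposition~\ref{prop:E}(2),
\begin{equation}\label{eq:inj}
\Inj_\E(\F)\subseteq\Inj_0(\F).
\end{equation}
An {\em \E-weak reflection} of $K$ into a full subcategory \A is a map $\eta:K\to L$ with $L\in\A$ and $\K(\eta,A)\in\E$ for all $A\in\A$. If every object has one, \A is {\em \E-weakly reflective}. An {\em \E-weak colimit} of $S:\D\to\A$, weighted by $F:\D\op\to\V$, is an object $L$ with a map $F\to\A(S,L)$ for which the induced $\A(L,A)\to[\D\op,\V](F,\A(S,A))$ is in \E for all $A$. Finally, a {\em (limit,\E)-sketch} is a small \T with $\alpha$-small limits, for some $\alpha$, together with a set \F of its morphisms. Its {\em models} are the $\alpha$-continuous functors $\T\to\V$ which send \F into \E.

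The main theorem is Theorem-Schema~A of \cite{LR}, in all the cases proved there. Condition $(ii)$ is the form used in the schema, and $(ii')$ the form used in the individual cases.

\begin{main}\label{thm:A}
In each of the cases (a), (b), and (c), the following are equivalent for a full subcategory \A of a locally presentable \V-category \K:
\begin{enumerate}
\item[$(i)$] \A is a small-\E-injectivity class;
\item[$(ii)$] \A is accessible, accessibly embedded, and closed under \E-stable limits;
\item[$(ii')$] \A is accessible, accessibly embedded, and closed under $\Phi$-limits;
\item[$(iii)$] \A is accessibly embedded and \E-weakly reflective.
\end{enumerate}
\end{main}

The implication $(ii)\Rightarrow(ii')$ is Proposition~\ref{prop:E}(3). We prove $(iii)\Rightarrow(i)\Rightarrow(ii)$ in Section~\ref{sect:general}, and $(ii')\Rightarrow(iii)$ in Section~\ref{sect:limit}. Theorem-Schemas~B and~C of \cite{LR} are formal consequences, and we include the deduction, which is essentially the one given there.

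\begin{main}\label{thm:B}
In each of the cases (a), (b), and (c), the following are equivalent for a \V-category \A:
\begin{enumerate}[$(i)$]
\item \A is equivalent to an accessibly embedded, \E-weakly reflective subcategory of a presheaf \V-category;
\item \A is equivalent to a small-\E-injectivity class in a locally presentable \V-category;
\item \A is accessible and has \E-stable limits (or just $\Phi$-limits);
\item \A is accessible and has \E-weak colimits;
\item \A is equivalent to the \V-category of models of a (limit,\E)-sketch.
\end{enumerate}
\end{main}

\proof
Theorem~\ref{thm:A} gives $(i)\Rightarrow(ii)\Rightarrow(iii)$. It also gives $(i)\Rightarrow(iv)$, since an \E-weak reflection of a colimit of presheaves is an \E-weak colimit in \A.

Suppose that \A is $\lambda$-accessible, with $H:\C\to\A$ the inclusion of the generating subcategory. The functor $N=\A(H,1):\A\to[\C\op,\V]$ preserves $\lambda$-filtered colimits and all existing limits. It is fully faithful, since $\A(A,B)\to[\C\op,\V](NA,NB)$ is invertible for $A\in\C$ by Yoneda, and both sides send $\lambda$-filtered colimits in the variable $A$ to limits. If \A has $\Phi$-limits, Theorem~\ref{thm:A} applies to the replete image of $N$ and gives $(i)$. If $(iv)$ holds, an \E-weak colimit of $H$ weighted by $F$ is an \E-weak reflection of $F$, and again we have $(i)$.

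For $(ii)\Leftrightarrow(v)$, let \K consist of the $\alpha$-continuous functors $\T\to\V$. By Yoneda $\K(\T(f,-),M)\cong Mf$, so categories of models are exactly the \E-injectivity classes defined by sets of maps between representables. Any set of maps in a locally presentable \V-category has this form once $\alpha$ is large enough.
\endproof

\section{Weak reflections and injectivity}\label{sect:general}

Both implications in this section come from one lemma. For $\V=\Set$ its conclusion is classical \cite[Theorems~2.53 and~4.8]{AR}; see also \cite{HM}. The finality argument is that of \cite[Section~6]{LR}, but by first closing up the test objects under $B\mapsto B^*$ we obtain the accessibility of \A from it, instead of needing it beforehand.

\begin{lemma}\label{lemma:set}
Let \A be accessibly embedded in a locally presentable \V-category \K. Suppose given, for each $B\in\K$, a map $\eta_B:B\to B^*$ with $B^*\in\A$, with respect to which every object of \A is injective in $\K_0$. Then \A is accessible, and $\A=\Inj_0(\F)$ for some set \F of maps of the form $\eta_B$.
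\end{lemma}

\proof
Choose $\lambda$ so that $\K_0$ is locally $\lambda$-presentable and \A is closed under $\lambda$-filtered colimits. Starting from representatives of the $\lambda$-presentable objects of $\K_0$, and closing up in $\lambda$ steps, we obtain a small full subcategory \cS of $\K_0$ closed under $B\mapsto B^*$ and, up to isomorphism, under $\lambda$-small colimits. Put $\F=\{\eta_B\mid B\in\cS\}$, so that $\A\subseteq\Inj_0(\F)$.

For any $X\in\K$, the category $\cS/X$ has $\lambda$-small colimits, and so is $\lambda$-filtered. The colimit of its projection to $\K_0$ is $X$. Indeed, for $G\in\cS$ the map $\colim_{B\to X}\K_0(G,B)\to\K_0(G,X)$ is bijective by Yoneda, and the functors $\K_0(G,-)$ with $G$ a $\lambda$-presentable object preserve $\lambda$-filtered colimits and jointly reflect isomorphisms.

Now let $X\in\Inj_0(\F)$. Each object $B\to X$ of $\cS/X$ maps to an object $B^*\to X$, so the full subcategory $(\cS\cap\A)/X$ is final and $\lambda$-filtered. Thus $X$ is a $\lambda$-filtered colimit of objects of $\cS\cap\A$. In particular $X\in\A$, and so $\A=\Inj_0(\F)$. The objects of the set $\cS\cap\A$ are presentable in \K, hence in \A, and so \A is accessible by Lemma~\ref{lemma:raise}.
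\endproof

\begin{proposition}
The implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ of Theorem~\ref{thm:A} hold.
\end{proposition}

\proof
Assume $(iii)$. By \eqref{eq:inj}, the lemma applies with the $\eta_B$ taken to be \E-weak reflections. For the resulting set \F we have $\A\subseteq\Inj_\E(\F)\subseteq\Inj_0(\F)=\A$, which gives $(i)$.

Assume that $\A=\Inj_\E(\F)$ for a set \F. It is closed under \E-stable limits, since $\K(f,\{Q,S\})\cong\{Q,\K(f,S)\}$. Next we make the usual transposition, as in \cite[Section~6]{LR}. For $j:Y\to Z$ in \J and $f:B\to C$ in \F, the map $\K(f,X)$ has the right lifting property with respect to $j$ exactly when $X$ is injective in $\K_0$ with respect to
$$Z\cdot B+_{Y\cdot B}Y\cdot C\longrightarrow Z\cdot C.$$
So $\A=\Inj_0(\F')$, where $\F'$ is the set of all these maps. It follows that \A is replete, and closed under $\lambda$-filtered colimits as soon as the domains of the maps in $\F'$ are $\lambda$-presentable. The small object argument for $\F'$ supplies maps $\eta_B$ as in the lemma, and so \A is accessible.
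\endproof

\section{The weak reflection as a limit}\label{sect:limit}

\begin{proposition}\label{prop:rep}
Let \A be an accessible \V-category with $\Phi$-limits, and let $W:\A\to\V$ preserve $\Phi$-limits, and $\lambda$-filtered colimits for some $\lambda$. Then there are an object $L\in\A$ and a map $p:\A(L,-)\to W$ in \E.
\end{proposition}

\proof
Enlarging $\lambda$, we may suppose that \A is $\lambda$-accessible; let $H:\C\to\A$ be the inclusion of the generating subcategory. Choose $q_0:Q_0\to WH$ in \E with $Q_0\in\Phi$, and put
$$L=\{Q_0,H\},\qquad Q=\Lan_HQ_0.$$
Let $q:Q\to W$ be the transpose of $q_0$, and $\pi:Q\to\A(L,-)$ the transpose of the unit $Q_0\to\A(L,H)$ of the limit. We need two observations.

First, $q$ is in \E. Since $H$ is fully faithful, the components of $q$ at objects of \C are isomorphic to those of $q_0$. Both $W$ and $Q$ preserve $\lambda$-filtered colimits, the latter because $QA=\A(H,A)*Q_0$ and the objects of \C are $\lambda$-presentable. Every component of $q$ is therefore a $\lambda$-filtered colimit of maps in \E, and so lies in \E.

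Second, if $X:\A\to\V$ preserves the limit $L$, then composition with $\pi$ is an isomorphism
\begin{equation}\label{eq:cancel}
[\A,\V](\A(L,-),X)\cong XL\cong[\C,\V](Q_0,XH)\cong[\A,\V](Q,X).
\end{equation}
The three steps are the Yoneda lemma, preservation of the limit, and the universal property of the Kan extension \cite[Theorem~4.38]{Kelly-book}. They also show that the two outer objects exist, even though \A is large.

Taking $X=W$ in \eqref{eq:cancel}, we get $p:\A(L,-)\to W$ with $p\pi=q$. The element $I\to WL$ corresponding to $p$ lifts through $q_L$ by Proposition~\ref{prop:E}(2), so by Yoneda there is an $s:\A(L,-)\to Q$ with $qs=p$:
$$\xymatrix@C3pc{
Q\ar[r]^-{\pi}\ar[dr]_{q} & \A(L,-)\ar[r]^-{s}\ar[d]^{p} & Q\ar[dl]^{q}\\
& W}$$
It remains to see that $p$ is in \E.

\smallskip
{\em Case (a): isomorphisms.} From $qs\pi=q$ we get $s\pi=1$, and so $(\pi s)\pi=\pi$. By \eqref{eq:cancel} with $X=\A(L,-)$, we have $\pi s=1$. Thus $s$ is invertible, and so is $p=qs$.

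\smallskip
{\em Case (b): pure epimorphisms.} Any map which lifts through $q_A=p_A\pi_A$ lifts through $p_A$, so $p_A$ is a pure epimorphism.

\smallskip
{\em Case (c): retract equivalences.} Since $qs\pi=q$ and $q$ is pointwise fully faithful, there is an invertible modification $s\pi\cong1$. Its component at $x\in QA$ is the unique map $s\pi x\to x$ which $q_A$ sends to an identity, and this uniqueness gives naturality in $x$ and in $A$. So $(\pi s)\pi\cong\pi$. With $X=\A(L,-)$, the map \eqref{eq:cancel} is an isomorphism of categories, and so $\pi s\cong1$. Thus each $s_A$ is an equivalence, and so is $p_A=q_As_A$. Finally $p_A$ is surjective on objects, because $p_A\pi_A=q_A$ is.
\endproof

Now assume condition $(ii')$ of Theorem~\ref{thm:A}, and let $K\in\K$. The restriction $W$ of $\K(K,-)$ to \A preserves $\Phi$-limits. It preserves $\lambda$-filtered colimits as soon as $K$ is $\lambda$-presentable and \A is closed under them. By Yoneda, the map $p$ of the proposition is composition with some $\eta:K\to L$, and to say that $p$ is in \E is to say that $\eta$ is an \E-weak reflection. This proves $(ii')\Rightarrow(iii)$, and with it Theorem~\ref{thm:A}.

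\section{Raising the index of accessibility}\label{sect:technical}

The following lemma is independent of the rest of the paper. Its proof is the standard one \cite[Theorem~2.11]{AR}, which we include to show that the enrichment makes no difference.

\begin{lemma}\label{lemma:raise}
Let \A be a \V-category with $\lambda$-filtered colimits, and with a set of presentable objects of which every object is a $\lambda$-filtered colimit. Then \A is $\mu$-accessible for arbitrarily large $\mu$.
\end{lemma}

\proof
Take any regular $\alpha\ge\lambda$ for which the given objects are $\alpha$-presentable, and put $\kappa=2^\alpha$ and $\mu=\kappa^+$. Write $X\in\A$ as the colimit of a diagram of the given objects, indexed by a $\lambda$-directed poset $P$. Any subset of $P$ of size at most $\kappa$ lies in a $\lambda$-directed one of size at most $\kappa$: adjoin an upper bound for each subset of size less than $\lambda$, repeat $\lambda$ times, and use $\kappa^\lambda=\kappa$. So the $\lambda$-directed subsets of size at most $\kappa$ form a $\mu$-directed poset with union $P$, and $X$ is the $\mu$-filtered colimit of the colimits over these subsets. Each of the latter is a $\mu$-small colimit of $\mu$-presentable objects, and so is $\mu$-presentable, because $\mu$-small limits commute with $\mu$-filtered colimits in $\V_0$. As $X$ varies, only a set of such colimits arises, up to isomorphism.
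\endproof

\end{document}
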